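# A short proof that Aut(Fₙ) has a fixed point in every complete CAT(0) space of dimension at most n − 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that every isometric action of $\mathrm{Aut}(F_n)$ on a complete CAT(0) space of dimension less than $\lfloor 2n/3\rfloor$ has a fixed point. We give a short proof that works in all dimensions up to $n-2$. It applies the ordinary Helly theorem to three explicit lists of automorphisms. It uses no nerves, joins, bootstrapping or duplication criteria.

## 1. Introduction

Let $F_n$ be the free group with basis $x_1,\dots,x_n$. As in [Br, Definition 2.1], $\dim X\le d$ means that every continuous map from a closed subset of $X$ to a sphere of dimension at least $d$ extends continuously over $X$. For metric spaces this is the covering dimension.

**Theorem 1.** *Let $n\ge2$. Every isometric action of $\mathrm{Aut}(F_n)$ on a complete CAT(0) space $X$ with $\dim X\le n-2$ has a fixed point.*

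The space need not be locally compact, and the isometries need not be semisimple. Theorem 1 contains the main theorem of [Br].

**Corollary** ([Br, Theorem A]). *If $n\ge 3m$ and $d<2m$, or $n\ge 3m+2$ and $d<2m+1$, then $\mathrm{Aut}(F_n)$ has a fixed point whenever it acts by isometries on a complete CAT(0) space of dimension $d$.*

Indeed, in the first case $m\ge1$ and $d\le 2m-1\le n-2$. In the second case $d\le 2m\le n-2$.

### Previous results

Bridson's range is $d<\lfloor 2n/3\rfloor$. Varghese [Va] gave a simpler version of his argument for a smaller range, which includes $d<2\lfloor n/4\rfloor-1$. Ye [Ye, §1] states the range $d\le 2\lfloor n/3\rfloor$ for $n\ge4$; the argument given there concerns $d<2\lfloor n/3\rfloor$. Chen, Zhang and Zhao [CZZ] recover Bridson's theorem from a more general result on free products.

Two further results are relevant. Ye [Ye, Theorem 6.2] showed that Nielsen automorphisms have fixed points when $n\ge4$ and $d\le n-3$. Bridson [Br, Theorem 7.1] showed that there is a global fixed point when $d\le n-2$, provided that Nielsen automorphisms have fixed points. Together these give the range $d\le n-3$ for $n\geq 4$, although I have not seen this consequence stated.

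All of these routes to a global fixed point use Bridson's Bootstrap Lemma [Br, Proposition C]. That lemma rests on a strengthening of Helly's theorem to arbitrary nerves [Br, Theorem B], applied to joins of spheres.

### What is new

The main contribution is the proof. It needs Helly's theorem only in its simplest form, for $n$ convex sets any $n-1$ of which meet, and we prove that form in a few lines. The bound $n-2$ is also new, to my knowledge. It is one more than the combination above gives.

We keep Bridson's outline, passing from a Nielsen automorphism to certain free subgroups $M_k$ and then to the whole group. Each stage has a different, shorter argument.

| Stage | In [Br] | Here |
|---|---|---|
| Topology | Nerve theorem, join lemma, Bootstrap Lemma | Helly's theorem for $n$ sets |
| Nielsen automorphisms | Product Lemma, with cases for $n$ modulo 3 | One list of $n$ elements and a change of basis |
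| The groups $M_k$ | Conjugate Bootstrap, Ample Duplication Criterion and its inequality | One list of $n$ elements for each $k$ |
| The whole group | A further induction over triangular subgroups, then Helly's theorem | Helly's theorem applied directly to Nielsen's generators |

The key simplification is Step 2 below. There we put $k-1$ multipliers on the right of a basis element and the remaining one on its left. The two sides can be exchanged only by using *all* of a certain chain of Coxeter generators. This makes bootstrapping unnecessary.

Several ideas are borrowed. Applying Helly's theorem to generating sets is due to Farb [Fa] and Bridson. Ye applied it to affine Coxeter groups, of type $\tilde C$ in matrix groups and of type $\tilde A$ in $\mathrm{Aut}(F_n)$ [Ye, §§5–6]. Our Step 1 uses a group of type $\tilde C_{n-1}$ in $\mathrm{Aut}(F_n)$. The change of basis in that step is in the spirit of Gersten [Ge] and [Ye, Lemma 6.1].

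The proof quotes only three classical inputs: the basic CAT(0) facts stated in §2, the non-contractibility of spheres, and Nielsen's generators for $\mathrm{Aut}(F_n)$. It is complete at the end of §3. Section 4 is a supplement on $\mathrm{SAut}(F_n)$.

## 2. Helly's theorem and bounded subgroups

In a complete CAT(0) space, geodesics are unique and depend continuously on their endpoints [BH, II.1.4]. In particular, fixed sets of isometries are closed and convex. A group of isometries with a bounded orbit has a fixed point [BH, II.2.8].

The following lemma is well known (see [Fa], [Iv]). We include the standard topological argument.

**Lemma 2 (Helly).** *Let $r\ge2$ and let $C_1,\dots,C_r$ be closed convex subsets of a CAT(0) space $X$ with $\dim X\le r-2$. If any $r-1$ of them have a common point, then all of them do.*

*Proof.* Choose $p_j\in\bigcap_{i\ne j}C_i$. Let $\Delta\subset\mathbb R^r$ be the standard simplex, with vertices $e_1,\dots,e_r$ and facets $\Delta_i=\{t\in\Delta: t_i=0\}$. Define a continuous map $f:\Delta\to X$ by coning. Put $f(e_1)=p_1$. Then, for $j=2,\dots,r$ and each $y$ in the face spanned by $e_1,\dots,e_{j-1}$, map the segment $[y,e_j]$ at constant speed onto the geodesic $[f(y),p_j]$. By convexity, $f(\Delta_i)\subset C_i$.

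Suppose that $\bigcap_i C_i=\emptyset$. Then
$$g(x)=\frac{\big(d(x,C_1),\dots,d(x,C_r)\big)}{d(x,C_1)+\dots+d(x,C_r)}$$
defines a continuous map from the closed set $\bigcup_iC_i$ to $\partial\Delta\cong S^{r-2}$, with $g(C_i)\subset\Delta_i$. Since $\dim X\le r-2$, it extends to a map $\bar g:X\to\partial\Delta$.

The composite $\bar gf:\Delta\to\partial\Delta$ sends each facet into itself. So its restriction to $\partial\Delta$ is homotopic to the identity, along straight lines. But this restriction extends over $\Delta$, so it is null-homotopic. This is impossible, because spheres are not contractible. ∎

Now let a group $G$ act by isometries on a complete CAT(0) space $X$, and fix $o\in X$. Call a subset $A\subset G$ *bounded* if $Ao$ is bounded. A subgroup is bounded if and only if it has a fixed point. We use two rules.

**(B)** *Finite sets are bounded. Subsets, finite products $A_1A_2\cdots A_q$, and conjugates of bounded sets are bounded.*

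This follows from $d(o,gho)\le d(o,go)+d(o,ho)$.

**(H)** *Suppose that $\dim X\le r-2$, and let $A_1,\dots,A_r$ be elements or subsets of $G$. If any $r-1$ of them generate a bounded subgroup, then so do all $r$.*

This is Lemma 2 applied to the fixed sets of the $A_i$.

## 3. Proof of Theorem 1

If $n=2$, then $X$ is connected and $0$-dimensional, hence a point. So let $n\ge3$. Rule (H) is available with $r=n$.

### Notation

Automorphisms are composed as functions. Basis elements not mentioned in a formula are fixed.

Let $L=\{x_1^{\pm1},\dots,x_n^{\pm1}\}$ be the set of *letters*, and let $W$ be the finite group of automorphisms that permute $L$. It is generated by
$$s_i:\ x_i\leftrightarrow x_{i+1}\quad(1\le i<n),\qquad\qquad s_n:\ x_n\mapsto x_n^{-1}.$$
More generally, $s_i,\dots,s_n$ generate all signed permutations of $x_i,\dots,x_n$.

For letters $a,b$ with $b\ne a^{\pm1}$, the *Nielsen automorphism* $E(a,b)$ sends $a$ to $ab$ and fixes the letters other than $a^{\pm1}$. For $w\in W$ we have
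$$w\,E(a,b)\,w^{-1}=E(w(a),w(b)).\tag{1}$$
Nielsen [Ni] proved that $W$ and one Nielsen automorphism generate $\mathrm{Aut}(F_n)$.

For $1\le k\le n-1$ put
$$M_k=\big\langle E(x_n,x_1),\dots,E(x_n,x_k)\big\rangle .$$
Let $T_k$ be the array with entries $E(a,x_j)$, whose rows are indexed by $a\in\{x_{k+1}^{\pm1},\dots,x_n^{\pm1}\}$ and whose columns are indexed by $j\in\{1,\dots,k\}$. By (1), conjugation by $s_i$ permutes the columns of $T_k$ if $i<k$, and permutes its rows if $i>k$.

**Lemma 3.** *Suppose that $M_l$ is bounded. Let $T\subset T_k$ have at most $l$ entries in each row, and let $\Sigma\subset W$ normalise $\langle T\rangle$. Then $\langle T,\Sigma\rangle$ is bounded.*

*Proof.* Entries in different rows commute: they fix $x_1,\dots,x_k$, and they multiply either different basis elements or the same one on opposite sides. So $\langle T\rangle$ is the product of the groups generated by the rows of $T$. By (1), each of these is conjugate to a subgroup of $M_l$. Since $\langle T,\Sigma\rangle\subset\langle T\rangle W$, rule (B) applies. ∎

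### Step 1: $M_1$ is bounded

Let $\theta$ be the involution $x_2\mapsto x_1x_2^{-1}x_1$. Consider the $n$ elements
$$\theta,\ s_2,\ \dots,\ s_n .$$
If we omit $\theta$, the rest lie in $W$. If we omit $s_k$, the rest permute the finite generating set
$$Y_k=L\cup\{(x_1x_i^{-1}x_1)^{\pm1}: 2\le i\le k\}$$
of $F_n$. In either case they generate a finite group. By (H), the group $\langle\theta,s_2,\dots,s_n\rangle$ is bounded.

This group contains the inversion of $x_2$. Hence it contains $x_2\mapsto x_1x_2x_1$, and also the conjugate of this automorphism by $s_2$. So it contains the first of the automorphisms
$$\alpha:\ \begin{cases}x_2\mapsto x_1x_2x_1\\ x_3\mapsto x_1x_3x_1,\end{cases}\qquad\qquad
\beta:\ \begin{cases}x_2\mapsto x_1x_2x_1\\ x_3\mapsto x_1x_3x_1^{-1}.\end{cases}$$
Now $\beta(x_3x_2)=x_1(x_3x_2)x_1$. Thus $\beta$ is given by the same formulas as $\alpha$ once the basis element $x_3$ is replaced by $x_3x_2$. So $\beta$ is conjugate to $\alpha$, and both $\langle\alpha\rangle$ and $\langle\beta\rangle$ are bounded.

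Put $\rho=E(x_3,x_1)$. Then $\alpha^p\beta^{-p}=\rho^{2p}$ for all $p\in\mathbb Z$. Hence $\langle\rho\rangle\subset\langle\alpha\rangle\langle\beta\rangle\{1,\rho\}$ is bounded, and so is its conjugate $M_1$.

### Step 2: every $M_k$ is bounded

Let $2\le k\le n-1$ and assume that $M_{k-1}$ is bounded. Put $a=x_{k+1}$ and consider the $n$ elements
$$E(a,x_1),\ \dots,\ E(a,x_{k-1}),\quad E(a^{-1},x_k),\quad s_{k+1},\ \dots,\ s_n .$$
Omit one of them, and let $\Sigma$ be the set of those $s_i$ that remain. Define $T\subset T_k$ as follows.

* If we omitted the Nielsen automorphism in column $j$, let $T$ be $T_k$ with column $j$ deleted.
* If we omitted $s_i$, then $\Sigma$ preserves the set of letters $P=\{x_{k+1},\dots,x_i\}$, which contains $a$ but not $a^{-1}$. Let $T$ consist of the first $k-1$ entries of each row indexed by $P$ and the last entry of every other row.

In both cases $T$ contains the remaining Nielsen automorphisms of the list, is invariant under conjugation by $\Sigma$, and has at most $k-1$ entries in each row. By Lemma 3, the remaining $n-1$ elements generate a bounded group.

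By (H), all $n$ elements generate a bounded group. This group contains the inversion of $a$, so by (1) it contains $E(a,x_k)$. It therefore contains the whole of row $a$, which generates a conjugate of $M_k$. Hence $M_k$ is bounded.

### Step 3: $\mathrm{Aut}(F_n)$ is bounded

By Nielsen's theorem, $\mathrm{Aut}(F_n)$ is generated by the $n$ sets
$$\{E(x_n,x_1)\},\quad \{s_1\},\ \dots,\ \{s_{n-2}\},\quad \{s_{n-1},s_n\}.$$
If we omit the first set, the rest generate the finite group $W$. If we omit the set containing $s_k$, where $1\le k\le n-1$, the rest lie in the group generated by $T_k$ and $\{s_i: i\ne k\}$. This group is bounded, by Steps 1 and 2 and Lemma 3 with $l=k$.

By (H), $\mathrm{Aut}(F_n)$ is bounded, so it has a fixed point. ∎

## 4. Supplement: the special automorphism group

Let $\mathrm{SAut}(F_n)$ be the subgroup of automorphisms that have determinant $1$ on $\mathbb Z^n$. Bridson also states the range $d<\lfloor 2n/3\rfloor$ for this group. The same three lists give a result that contains that range. The parity condition below is the one found for $\mathrm{SL}_n(\mathbb Z)$ in [Br, §9].

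**Theorem 4.** *Let $n\ge3$, and let $X$ be a complete CAT(0) space with $\dim X\le n-2$ if $n$ is odd, and $\dim X\le n-3$ if $n$ is even. Every isometric action of $\mathrm{SAut}(F_n)$ on $X$ has a fixed point.*

*Proof.* Write $G=\mathrm{Aut}(F_n)$ and $S=\mathrm{SAut}(F_n)$. We use the induced action of $G$ on
$$\hat X=\{f:G\to X\mid f(sg)=sf(g)\text{ for all } s\in S,\ g\in G\},\qquad (hf)(g)=f(gh).$$
It preserves the metric obtained by summing $d(f(g),f'(g))$ over the two cosets $Sg$. For any $\delta\in G\setminus S$, the map $f\mapsto(f(1),f(\delta))$ identifies $\hat X$ with $X\times X$, and $s\in S$ then acts as $(s,\delta s\delta^{-1})$.

In this proof "bounded" refers to the action on $\hat X$. Rule (B), and hence Lemma 3, hold for any isometric action. Rule (H) is replaced by the following.

**(H′)** *Suppose that $\dim X\le r-2$. Let $\delta\in G\setminus S$ and $A_1,\dots,A_r\subset G$. If $\delta$ together with any $r-1$ of the $A_i$ generates a bounded subgroup, then $\langle\delta,A_1,\dots,A_r\rangle$ is bounded.*

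To prove this, put $B_i=\langle\delta,A_i\rangle\cap S$ and $B=\langle B_1,\dots,B_r\rangle$. Any $r-1$ of the $B_i$ generate a subgroup of $S$ with bounded orbits in $\hat X$, hence in $X$. By (H) for the action of $S$ on $X$, the group $B$ fixes a point $p\in X$. Since $\delta$ normalises $B$, the group $B$ fixes $(p,p)\in\hat X$. As $\delta^2\in B$, the set $B\cup B\delta$ is a bounded subgroup. It contains $\delta$ and every $A_i$, which proves (H′).

Now repeat §3 with (H′) in place of (H), choosing $\delta\in W$ as follows.

* In Step 1 with $n$ odd, let $\delta$ invert every $x_i$. It preserves each $Y_k$, so the groups that were finite remain finite when $\delta$ is added.
* In Step 1 with $n$ even, let $\delta=s_n$ and apply (H′) to the $n-1$ elements $\theta,s_2,\dots,s_{n-1}$. The groups to be checked are among the finite groups of Step 1.
* In Steps 2 and 3, let $\delta$ invert $x_1$. It conjugates each entry of $T_k$ to itself or its inverse, so it can be added to $\Sigma$ in every use of Lemma 3.

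We conclude that $G$ has bounded orbits in $\hat X$. So $S$ has bounded orbits in $X$, and therefore a fixed point. ∎
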